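\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\sset}{\mathrm{sSet}}
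\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Seg}{\mathrm{Seg}}
\newcommand{\CSS}{\mathrm{CSS}}
\newcommand{\Rezk}{\mathrm{Rezk}}
\newcommand{\coind}{\mathrm{coind}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cosk}{\mathrm{cosk}}
\newcommand{\hbt}{\mathbin{\widehat{\boxtimes}}}
\DeclareMathOperator*{\colim}{colim}

\title{Modeling $(\infty,n)$-categories without completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $1\leq n\leq\omega$, we construct a left proper model structure on $\Theta_n$-spaces in which the fibrant objects are all the Segal objects and the weak equivalences between them are the Dwyer--Kan equivalences. For finite $n$, we do the same for $n$-fold Segal spaces, and both structures model $(\infty,n)$-categories. The case $n=1$ is a theorem of Moser and Nuiten. For $n=\omega$ we obtain the coinductive $(\infty,\infty)$-categories, and we show that the inductive ones have no model of this kind. We also show that no such model is cartesian closed when $n\geq2$. As an application, the ordinary nerve of strict $n$-categories is right Quillen for the folk model structure.
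\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An $(\infty,n)$-category has cells of dimensions $0,\dots,n$, which are organized into spaces and compose up to coherent homotopy. Two standard ways to make this precise are Barwick's \emph{complete $n$-fold Segal spaces} \cite{Barwick} and Rezk's \emph{complete Segal $\Theta_n$-spaces} \cite{RezkTheta}. Both are presheaves of spaces subject to two kinds of conditions. The Segal conditions provide the compositions. The completeness conditions, one in each dimension $k<n$, identify paths between $k$-cells with invertible $(k+1)$-cells.

Natural examples tend to satisfy only the first kind of condition. This happens for bordism categories \cite{CS}, for higher Morita categories \cite{HauMorita}, and for nerves of strict $n$-categories. Completing such an object changes its spaces of cells in a way that is rarely explicit. On the other hand, \emph{Dwyer--Kan equivalences}, the maps that are essentially surjective in every dimension and fully faithful in the top one, make sense before completion. This leads to the following question.

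\begin{question}
Can $(\infty,n)$-categories be presented by a model structure whose fibrant objects are subject to the Segal conditions but to no completeness condition, with the Dwyer--Kan equivalences as the weak equivalences between them?
\end{question}

For $n=1$, this was asked by Schommer-Pries and answered positively by Moser and Nuiten \cite{MN}. Candeias and Guti\'errez \cite{CG} have since extended their theorem to dendroidal Segal spaces. For $n\geq2$, Bergner \cite{Bergner} has studied models in which completeness is traded for discreteness of spaces of cells. The relation between completion and Dwyer--Kan equivalences is also understood, by work of Lurie \cite{LurieGood} and Bergner--Rezk \cite{BR} when the mapping objects are already complete, and of Tuominen \cite{Tuominen} for all Segal $\Theta_n$-spaces. To our knowledge, however, the question itself has remained open for every $n\geq2$.

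We answer it in all dimensions. Let $\cA$ be either $\Theta_n$ with $1\leq n\leq\omega$, or $\Delta^n=\Delta\times\dots\times\Delta$ with $1\leq n<\omega$. Write $\cP(\cA)$ for the category of simplicial presheaves on $\cA$, and $D_k$ for the representable $k$-cell. A \emph{Segal object} is a Segal $\Theta_n$-space or an $n$-fold Segal space, respectively. The following is Theorem~\ref{thm:MS}.

\begin{theoremA}\label{A}
The category $\cP(\cA)$ carries a combinatorial model structure $\cP(\cA)_\Cat$ such that
\begin{enumerate}
\item the cofibrations are generated by the trivial cofibrations of the model structure for Segal objects, the inclusions $\partial D_k\to D_k$ for $k<n$, and, if $n$ is finite, the inclusions
\[\partial D_n\times\Delta[m]\cup D_n\times\partial\Delta[m]\to D_n\times\Delta[m],\qquad m\geq0,\]
\item an object is fibrant if and only if it is a Segal object,
\item a map of Segal objects is a weak equivalence if and only if it is a Dwyer--Kan equivalence,
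\item a map of Segal objects is a fibration if and only if it is an isofibration.
\end{enumerate}
\end{theoremA}

Thus cells of dimension less than $n$ are attached one at a time, while $n$-cells may be attached in families. This choice is modeled on the folk model structures for strict higher categories of Lack \cite{Lack} and Lafont--M\'etayer--Worytkiewicz \cite{LMW}.

For finite $n$, the resulting homotopy theory is the usual one. For $n=\omega$, there are several candidates. Ozornova, Rovelli, and Walde \cite{ORW} study a chain of reflective subcategories
\[\Cat^L\subsetneq\Cat^\omega\subsetneq\Cat^\coind\subsetneq\Cat^R.\]
Here $\Cat^R$ (the \emph{inductive} theory) and $\Cat^L$ are the limits of the $\infty$-categories of $(\infty,n)$-categories along cores and along localizations, and the middle terms consist of the $\omega$-complete and the coinductively complete objects. The next result combines Theorems~\ref{thm:QE} and~\ref{thm:omega} with Proposition~\ref{prop:n1}.

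\begin{theoremA}
For finite $n$, the identity is a left Quillen equivalence from $\cP(\cA)_\Cat$ to the model structure of Rezk or Barwick, and for $n=1$ the structure $\cP(\cA)_\Cat$ is that of Moser and Nuiten. For $n=\omega$, it presents $\Cat^\coind$. None of the localizations $\Cat^L$, $\Cat^\omega$, $\Cat^R$ is presented by a model structure on $\cP(\Theta_\omega)$ whose fibrant objects are the Segal objects.
\end{theoremA}

The model structure of \cite{MN} is left proper and cartesian closed. Only the first property extends to higher dimensions, whatever cofibrations one chooses; see Proposition~\ref{prop:proper} and Theorem~\ref{thm:cart}.

\begin{theoremA}
The model structure $\cP(\cA)_\Cat$ is left proper. For $n\geq2$, no model structure on $\cP(\cA)$ satisfying (ii) and (iii) of Theorem~\ref{A} is cartesian closed.
\end{theoremA}

The construction in \cite{MN} uses path objects given by the internal hom, together with a combinatorial analysis of inner horns. We take a different route. We keep the weak equivalences of the model structure for complete objects and shrink its cofibrations. That the new trivial fibrations are weak equivalences can be checked over representables. That Segal objects are fibrant follows because, up to levelwise equivalence, the map from a Segal object to its completion is a trivial fibration. For $n=\omega$, we rely on the description of coinductive completion in the preprint \cite{ORW}; the results for finite $n$ are independent of it.

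We give two applications. The ordinary nerve of strict $n$-categories, which does not even preserve fibrant objects for the complete model structures, becomes right Quillen (Proposition~\ref{prop:nerve}). Moreover, homotopy pullbacks of $(\infty,n)$-categories can be computed without completing (Proposition~\ref{prop:pullback}).

\section{Segal objects, equivalences, and isofibrations}

This section fixes our terminology and collects the known results that we use. Section~\ref{sec:Segal} concerns Segal objects and their cells, Section~\ref{sec:equiv} equivalences and completeness, and Section~\ref{sec:DK} the two classes of maps that appear in Theorem~\ref{A}.

\begin{notation}
We write $F[a]\in\cP(\cA)$ for the presheaf represented by $a\in\cA$, and $X(A)$ for the simplicial set of maps $A\to X$. Simplicial sets are viewed as constant presheaves. Dimensions $k$ of cells are always finite, so conditions in dimension $k=n$ are void when $n=\omega$.

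The \emph{injective} model structure on $\cP(\cA)$ has the monomorphisms as cofibrations and the levelwise weak equivalences. For finite $n$, it is the Reedy model structure \cite{BRReedy}. Every map between presheaves of sets is an injective fibration, since levelwise weak equivalences are bijective on $\pi_0$.

The category $\Theta_n$ is a full subcategory of the category $n\Cat$ of strict $n$-categories, and there is a functor $d\colon\Delta^n\to\Theta_n$ with $d([m],l)=[m](dl,\dots,dl)$ for $l\in\Delta^{n-1}$. In both cases we obtain a \emph{nerve} $N\colon n\Cat\to\cP(\cA)$. It is a right adjoint with values in presheaves of sets.

For $X\in\cP(\Delta^n)$, we write $X_m\in\cP(\Delta^{n-1})$ and $X_{\bullet,l}\in\cP(\Delta)$ for its restrictions. We denote by $\boxtimes\colon\cP(\Delta)\times\cP(\Delta^{n-1})\to\cP(\Delta^n)$ the external product, by $\hbt$ its pushout-product, and by $\delta$ the inclusion $\partial F[1]\to F[1]$ in $\cP(\Delta)$.
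\end{notation}

\subsection{Segal objects}\label{sec:Segal}

\begin{defn}
An injectively fibrant $X\in\cP(\cA)$ is a \emph{Segal object} if
\begin{enumerate}
\item for $\cA=\Theta_n$, it is local with respect to the spine inclusions $\Sp[\theta]\to F[\theta]$,
\item for $\cA=\Delta^n$, each $X_{\bullet,l}$ is a Segal space, each $X_m$ is a Segal object, and $X_0$ is homotopically constant. The induction starts with the Kan complexes for $n=0$.
\end{enumerate}
\end{defn}

Nerves are Segal objects. The Segal objects are the fibrant objects of a left Bousfield localization $\cP(\cA)_\Seg$ of the injective model structure. The fibrations between them are the injective fibrations \cite[Proposition 3.3.16]{Hirschhorn}.

We use the \emph{suspension} $\Sigma A$, which has two objects and mapping object $A$. For $\Theta_n$, this is the functor $V[1]\colon\cP(\Theta_{n-1})\to\cP(\Theta_n)$ of \cite{RezkTheta}, where $\omega-1=\omega$. For $\Delta^n$, it is
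\[\Sigma A=(F[1]\boxtimes A)\amalg_{\partial F[1]\boxtimes A}(\partial F[1]\boxtimes *).\]
In both cases, $\Sigma$ preserves monomorphisms and pushouts. For $k\leq n$, put $C_k=\Sigma^k*$ and $\partial C_k=\Sigma^k\emptyset$. These are the nerves of the strict $k$-globe and of its boundary. For $k\geq 1$, we have $\partial C_{k}=C_{k-1}\amalg_{\partial C_{k-1}}C_{k-1}$, and there is a degeneracy $\sigma\colon C_{k}\to C_{k-1}$.

\begin{notation}
Let $X$ be a Segal object. A \emph{$k$-cell} of $X$ is a map $C_k\to X$. Given $b\colon\partial C_k\to X$, let $X[b]$ be the fiber over $b$ of the Kan fibration $X(C_k)\to X(\partial C_k)$.

If $k<n$, the fibers over $b$ of the maps $X(\Sigma^kN[m])\to X(\partial C_k)$ form a Segal space $X[b]_\bullet$ with space of objects $X[b]$. Its morphisms are the $(k+1)$-cells $e\colon u\to v$ with $u,v\in X[b]$, and $\id_u=u\sigma$. A \emph{composite} $e'\circ e$ is the long edge of a $2$-simplex of $X[b]_\bullet$ with spine $(e,e')$. The composites of $e$ and $e'$ form exactly one component of the relevant mapping space.
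\end{notation}

\begin{defn}
A Segal object $X$ is \emph{Rezk complete} if every $X[b]_\bullet$ is a complete Segal space.
\end{defn}

These are the fibrant objects of a further localization $\cP(\cA)_\Rezk$. For finite $n$, it is the model structure of Rezk \cite{RezkTheta} or of Barwick \cite{Barwick}; see \cite[\S7]{HauSpans} for this fiberwise form of Barwick's condition. We will use the following results.

\begin{theorem}\label{known}
Let $n$ be finite.
\begin{enumerate}
\item \textup{\cite[Theorem 7.7]{Rezk}} A fully faithful and essentially surjective map of Segal spaces is a weak equivalence in $\cP(\Delta)_\Rezk$.
\item \textup{\cite[Lemma 2.8]{JFS}} If $X\in\cP(\Delta^n)$ is Rezk complete, then so are all $X_m$ and all $X_{\bullet,l}$.
\item \textup{\cite[Theorem 1.2.13]{LurieGood}, \cite[\S7]{HauSpans}} If $X\in\cP(\Delta^n)$ is a Segal object and all $X_m$ are Rezk complete, then there is a map $X\to Y$ to a Rezk complete object that is surjective on $\pi_0$ of spaces of objects and for which $X_1\to Y_1\times_{Y_0^{2}}X_0^{2}$ is a levelwise weak equivalence.
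\item \textup{\cite{HauTheta}} The $\infty$-categories of Segal objects on $\Theta_n$ and on $\Delta^n$ are equivalent, compatibly with the underlying globular spaces $X(C_\bullet)$ and with Rezk completeness.
\end{enumerate}
\end{theorem}

\begin{rem}\label{levelwise}
A map $f$ in $\cP(\Delta^n)$ is a weak equivalence in $\cP(\Delta^n)_\Rezk$ as soon as all $f_m$, or all $f_{\bullet,l}$, are weak equivalences in the respective Rezk model structures. Indeed, the space of maps into a Rezk complete $Z$ is a homotopy end of spaces of maps into the $Z_m$, or into the $Z_{\bullet,l}$, and these are local by Theorem~\ref{known}~(ii). The same statement holds for the Segal model structures.
\end{rem}

\subsection{Equivalences and completeness}\label{sec:equiv}

The following coinductive definition covers finite and infinite $n$ at once. For $n=\omega$, it is the notion of coinductive isomorphism of \cite{ORW}.

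\begin{defn}\label{def:equiv}
Let $S$ be a set of cells of a Segal object $X$. For $k$-cells $u,v\in X[b]$, write $u\sim_Sv$ if either $k<n$ and $S$ contains a cell $u\to v$, or $k=n$ and $u,v$ lie in the same component of $X[b]$.

The set of \emph{equivalences} of $X$ is the largest set $S$ of cells of positive dimension with the following property: for every $e\colon u\to v$ in $S$, there are cells $e',e''\colon v\to u$ and composites such that $\id_u\sim_Se'\circ e$ and $e\circ e''\sim_S\id_v$. For this set, we write $\sim$ in place of $\sim_S$.
\end{defn}

A largest set exists because the property is stable under unions. To prove that some cells are equivalences, it therefore suffices to place them in a set with this property.

\begin{defn}
A map $f\colon X\to Y$ of Segal objects is \emph{cellwise surjective} if, for every $b\colon\partial C_k\to X$, the map $X[b]\to Y[fb]$ is surjective on $\pi_0$ when $k<n$ and a weak equivalence when $k=n$.
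\end{defn}

It is equivalent to impose the same conditions on the maps
\begin{equation}\label{matching}
X(C_k)\to Y(C_k)\times_{Y(\partial C_k)}X(\partial C_k).
\end{equation}
In particular, the notion depends only on the homotopy type of the induced map of globular spaces.

\begin{lemma}\label{lem:equiv}
Let $X$ be a Segal object.
\begin{enumerate}
\item The equivalences form a union of components of each $X(C_k)$. They include the homotopy equivalences of the Segal spaces $X[b]_\bullet$, and they are preserved by maps of Segal objects.
\item A cellwise surjective map $f\colon X\to Y$ reflects equivalences.
\end{enumerate}
\end{lemma}

\begin{proof}
The data required for a cell $e$ in Definition~\ref{def:equiv} amount to an extension of $e$ along a monomorphism $C_k\to T$. As $X(T)\to X(C_k)$ is a Kan fibration, these data can be transported along paths. Hence the set of cells joined by a path to an equivalence has the defining property. So does the set of homotopy equivalences, for which the composites can be taken to be identities, and so does the image of the set of equivalences under a map. This proves (i).

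For (ii), let $S$ be the set of cells whose image is an equivalence, and let $e\colon u\to v$ be a $k$-cell in $S$. Choose $e'\colon v\to u$ whose image lies in the component of a left inverse of $fe$ as in the definition, and choose a composite $e'\circ e$. By (i), we have $\id_{fu}\sim f(e'\circ e)$. If $k<n$, the equivalence witnessing this lifts, up to a path with fixed boundary, to a cell $\id_u\to e'\circ e$, which lies in $S$ by (i). If $k=n$, we use that $f$ is injective on components of spaces of $n$-cells with fixed boundary. In both cases, $\id_u\sim_Se'\circ e$. The right inverse is treated in the same way.
\end{proof}

\begin{defn}
A Segal object $X$ is \emph{complete} if it is Rezk complete and each of its equivalences is a homotopy equivalence of the corresponding Segal space $X[b]_\bullet$.
\end{defn}

\begin{lemma}\label{lem:paths}
The following assertions hold.
\begin{enumerate}
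\item Let $X$ be complete and let $u,v\in X[b]$ be $k$-cells, with $k<n$. The components of the space of equivalences $u\to v$ are in bijection, naturally in $X$, with the homotopy classes of paths from $u$ to $v$ in $X[b]$.
\item If $n$ is finite, every Rezk complete object is complete.
\end{enumerate}
\end{lemma}

\begin{proof}
For a complete Segal space $Z$, the factorization $Z_0\to Z_{\mathrm{hoeq}}\to Z_0\times Z_0$ through the space of homotopy equivalences is a natural path object. This gives (i). For (ii), we use downward induction on the dimension $k$ of an equivalence. Any two $k$-cells with $u\sim v$ lie in the same component of their space $X[b]$: this is the definition if $k=n$, and follows from the inductive hypothesis and the above path object if $k<n$. An equivalence of dimension $k$ therefore has a left and a right inverse up to homotopy.
\end{proof}

For $n=\omega$, a Rezk complete object is the same as a compatible family of Rezk complete objects on the categories $\Theta_r$ with $r<\omega$. Thus $\cP(\Theta_\omega)_\Rezk$ presents $\Cat^R$. In \cite{ORW}, complete objects are called \emph{coinductively complete}, and cellwise surjective maps in $\Cat^R$ are called \emph{$\infty$-surjective}. We need the following results of that paper, which are summarized in \cite[\S1.3]{ORW}.

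\begin{theorem}[Ozornova--Rovelli--Walde]\label{ORW}
Let $f\colon X\to Y$ be a map in $\Cat^R$.
\begin{enumerate}
\item The complete objects form a reflective subcategory $\Cat^\coind$, which is the localization of $\Cat^R$ at the cellwise surjective maps.
\item If the reflection onto $\Cat^\coind$ inverts $f$, then for all $b$ and all $v\in Y[fb]$, there is $u\in X[b]$ with $fu\sim v$.
\item If the reflection onto $\Cat^L$ inverts $f$, then $X[b]$ is nonempty whenever $Y[fb]$ is.
\end{enumerate}
\end{theorem}

Assertion (iii) is a weak form of their description of these maps as being $\infty$-surjective up to $r$-isomorphisms for each finite $r$.

An equivalence is witnessed by countably many cells and $2$-simplices, so $\Cat^\coind$ is closed under $\aleph_1$-filtered colimits in $\Cat^R$. The localization in (i) is therefore accessible, and hence generated by a set of maps \cite[Proposition 5.5.4.2]{HTT}. This justifies the following notation.

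\begin{notation}
We write $\cP(\cA)_\CSS$ for the left Bousfield localization of $\cP(\cA)_\Seg$ whose fibrant objects are the complete objects, and $\cW$ for its class of weak equivalences. For finite $n$, it equals $\cP(\cA)_\Rezk$. A \emph{completion} of $X$ is a map $X\to\widehat X$ in $\cW$ with complete target.
\end{notation}

\subsection{Dwyer--Kan equivalences and isofibrations}\label{sec:DK}

\begin{defn}
Let $f\colon X\to Y$ be a map of Segal objects.
\begin{enumerate}
\item It is a \emph{Dwyer--Kan equivalence} if the following holds for every $b\colon\partial C_k\to X$. When $k<n$, each $v\in Y[fb]$ satisfies $fu\sim v$ for some $u\in X[b]$. When $k=n$, the map $X[b]\to Y[fb]$ is a weak equivalence.
\item It is an \emph{isofibration} if it is an injective fibration and, for every cell $u$ of $X$ of dimension less than $n$, every equivalence $fu\to v$ of $Y$ is the image of an equivalence $u\to u'$ of $X$.
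\end{enumerate}
\end{defn}

For $n=1$, these are the notions used in \cite{MN}. In the case of isofibrations, this is because an injective fibration induces Kan fibrations on mapping spaces.

\section{Construction of the model structure}

The goal of this section is the following theorem, in which $\cI$ is the set described in Theorem~\ref{A}~(i) and defined precisely in Notation~\ref{not:I}.

\begin{theorem}\label{thm:MS}
There is a combinatorial model structure $\cP(\cA)_\Cat$ with generating cofibrations $\cI$ and weak equivalences $\cW$. Its fibrant objects are the Segal objects. Between Segal objects, its weak equivalences are the Dwyer--Kan equivalences and its fibrations are the isofibrations.
\end{theorem}

An \emph{$\cI$-fibration} is a map with the right lifting property against $\cI$, and an \emph{$\cI$-cofibration} is a map with the left lifting property against all $\cI$-fibrations. After describing these maps in Section~\ref{sec:cof}, we prove two statements in Sections~\ref{sec:trivfib}--\ref{sec:infinite}:
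\begin{itemize}
\item[(I)] every $\cI$-fibration lies in $\cW$,
\item[(II)] every completion of a Segal object is cellwise surjective.
\end{itemize}
We deduce the theorem from them in Sections~\ref{sec:fibrant} and~\ref{sec:fib}.

\subsection{Cofibrations and trivial fibrations}\label{sec:cof}

\begin{notation}\label{not:I}
For $\cA=\Theta_n$, let $\partial D_k\to D_k$ be the map $\partial C_k\to C_k$. For $\cA=\Delta^n$, let it be $\emptyset\to *$ if $k=0$, and $\delta\hbt(\partial D_{k-1}\to D_{k-1})$ if $k\geq1$. Let $\cK$ consist of the maps $\partial D_k\to D_k$ for $k<n$ together with, if $n$ is finite, the maps
\[\partial D_n\times\Delta[m]\cup D_n\times\partial\Delta[m]\to D_n\times\Delta[m],\qquad m\geq0.\]
Let $\cJ$ be a set of generating trivial cofibrations of $\cP(\cA)_\Seg$, and put $\cI=\cJ\cup\cK$.
\end{notation}

The $\cI$-fibrations are the fibrations of $\cP(\cA)_\Seg$ that lift against $\cK$. In particular, they do not depend on the choice of $\cJ$.

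\begin{lemma}\label{lem:Ifib}
The maps $\partial C_k\to C_k$ are $\cI$-cofibrations. A map of Segal objects is an $\cI$-fibration if and only if it is a cellwise surjective injective fibration.
\end{lemma}

\begin{proof}
We claim that there are weak equivalences $\partial D_k\to\partial C_k$ and $D_k\to C_k$ in $\cP(\cA)_\Seg$ that exhibit $\partial C_k\to C_k$ as a pushout of $\partial D_k\to D_k$. Only the case $\cA=\Delta^n$ with $k\geq 1$ needs an argument. As $D_{k-1}$ is representable, the constancy condition on Segal objects shows that $\partial F[1]\boxtimes D_{k-1}\to\partial F[1]\boxtimes *$ is a weak equivalence. Its pushouts along the inclusions into $\partial D_k$ and $D_k$ are the maps
\[\partial D_k\to\Sigma\partial D_{k-1}\quad\text{and}\quad D_k\to\Sigma D_{k-1}.\]
These form a pushout square, and they are weak equivalences by left properness. Since $\Sigma$ preserves pushouts and, by Remark~\ref{levelwise}, weak equivalences, the claim follows by induction. It implies the first assertion.

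Now let $X\to Y$ be an injective fibration of Segal objects. It lifts against $\cJ$. It lifts against $\cK$ if and only if the Kan fibration $X(D_k)\to Y(D_k)\times_{Y(\partial D_k)}X(\partial D_k)$ is surjective on vertices for $k<n$ and trivial for $k=n$. By the claim, this fibration is weakly equivalent to \eqref{matching}. To conclude, note that a Kan fibration is surjective on vertices exactly when it is surjective on $\pi_0$.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $f\colon X\to Y$ be cellwise surjective.
\begin{enumerate}
\item The map $f$ factors as an injective trivial cofibration $X\to X'$, which admits a retraction, followed by an $\cI$-fibration $X'\to Y$.
\item Every homotopy base change of $f$ along a map of Segal objects is cellwise surjective.
\item The maps $X(\partial C_k)\to Y(\partial C_k)$ are surjective on $\pi_0$.
\item A map $g\colon Y\to Z$ of Segal objects is cellwise surjective if and only if $gf$ is.
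\end{enumerate}
\end{lemma}

\begin{proof}
For (i), factor $f$ in the injective model structure and apply Lemma~\ref{lem:Ifib}; the retraction exists because $X$ is injectively fibrant. Assertions (ii) and (iii) follow, since $\cI$-fibrations are stable under pullback and $\emptyset\to\partial C_k$ is an $\cI$-cofibration. By (iii), the condition on $g$ need only be checked at boundaries of the form $fb$. The maps $X[b]\to Y[fb]\to Z[gfb]$ then give (iv).
\end{proof}

\subsection{Trivial fibrations are weak equivalences}\label{sec:trivfib}

The difficulty in (I) is that the target of an $\cI$-fibration is arbitrary. We remove it by a standard descent argument.

\begin{lemma}\label{lem:local}
Let $p\colon X\to Y$ be a levelwise Kan fibration. If the pullback of $p$ along every map $F[a]\to Y$ lies in $\cW$, then so does $p$.
\end{lemma}

\begin{proof}
Call an object $A$ over $Y$ \emph{good} if $A\times_YX\to A$ lies in $\cW$. By right properness of $\sset$, goodness is invariant under levelwise weak equivalences over $Y$. Pullback along $p$ preserves colimits and monomorphisms, and every object of $\cP(\cA)_\CSS$ is cofibrant. Hence good objects are closed under coproducts, pushouts along monomorphisms, and transfinite composites of monomorphisms.

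Every map $F[a]\times\Delta[m]\to Y$ is good, by restriction to a vertex of $\Delta[m]$. By induction on the dimension, so is every map $F[a]\times K\to Y$ with $K$ a finite simplicial set. It follows that every object over $Y$ built from the cells $F[a]\times\partial\Delta[m]\to F[a]\times\Delta[m]$ is good. The small object argument provides such an object whose map to $Y$ is a levelwise weak equivalence. Thus $Y$ is good.
\end{proof}

\begin{cor}\label{cor:local}
Statement (I) implies that every cellwise surjective map lies in $\cW$. For $\cA=\Theta_n$, the converse holds as well.
\end{cor}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:stable}~(i). For $\cA=\Theta_n$, the representables are nerves and hence Segal objects. The pullback of an $\cI$-fibration to a representable is then an $\cI$-fibration of Segal objects, and Lemmas~\ref{lem:Ifib} and~\ref{lem:local} apply.
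\end{proof}

The representables on $\Delta^n$ need not satisfy the constancy condition. In that case we argue one variable at a time, using the factorization through the coskeleton from \cite[\S3.6]{MN}. Recall that $\cosk_0(K)$ is the simplicial object $[m]\mapsto K^{m+1}$.

\begin{prop}\label{prop:I}
Statement (I) holds for finite $n$.
\end{prop}

\begin{proof}
For $\cA=\Delta=\Theta_1$, this follows from Corollary~\ref{cor:local} and Theorem~\ref{known}~(i).

Next, let $\cA=\Delta^n$ with $n\geq2$, and assume the result for $\Delta^{n-1}$. Factor an $\cI$-fibration $p\colon X\to Y$ as
\[X\to P=Y\times_{\cosk_0(Y_0)}\cosk_0(X_0)\to Y.\]
By Remark~\ref{levelwise}, it suffices to show that all the maps $X_m\to P_m$ and $P_{\bullet,l}\to Y_{\bullet,l}$ are $\cI$-fibrations, in $\cP(\Delta^{n-1})$ and $\cP(\Delta)$ respectively.

The map $X_0\to P_0$ is an isomorphism. The map $X_1\to P_1$ lifts against a map $i$ exactly when $p$ lifts against $\delta\hbt i$. If $i\in\cK$, then $\delta\hbt i\in\cK$. If $i\in\cJ$, then $\delta\hbt i$ is a trivial cofibration of $\cP(\Delta^n)_\Seg$ by Remark~\ref{levelwise}. So $X_1\to P_1$ is an $\cI$-fibration. For $m\geq2$, the map $X_m\to P_m$ factors as
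\[X_m\to Y_m\times_{Y_1\times_{Y_0}\dots\times_{Y_0}Y_1}(X_1\times_{X_0}\dots\times_{X_0}X_1)\to P_m.\]
The first map lifts against every monomorphism $i$, because $(\Sp[m]\to F[m])\hbt i$ is a trivial cofibration of $\cP(\Delta^n)_\Seg$, again by Remark~\ref{levelwise}. The second is a composite of $m$ pullbacks of $X_1\to P_1$. Hence $X_m\to P_m$ is an $\cI$-fibration.

Now fix $l\in\Delta^{n-1}$. A vertex $*\to F[0]\boxtimes F[l]$ is a trivial cofibration of $\cP(\Delta^n)_\Seg$, and $\emptyset\to *$ lies in $\cK$. The Kan fibration $X_{0,l}\to Y_{0,l}$ is therefore surjective on vertices. The functor $\cosk_0\colon\sset\to\cP(\Delta)_\Seg$ is right Quillen, as its left adjoint $(-)_0$ is left Quillen for the injective structure and inverts the spine inclusions. Thus $\cosk_0(X_{0,l})\to\cosk_0(Y_{0,l})$ lifts against $\cJ$. It also lifts against $\cK$, since it is surjective on objects and \eqref{matching} is an isomorphism for $k=1$. Its pullback $P_{\bullet,l}\to Y_{\bullet,l}$ is then an $\cI$-fibration, as required.

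Finally, let $\cA=\Theta_n$. The equivalence in Theorem~\ref{known}~(iv) identifies the cellwise surjective maps on the two sides. It identifies the complete objects, and hence the maps in $\cW$ between Segal objects. We conclude from the case of $\Delta^n$ by Corollary~\ref{cor:local}.
\end{proof}

\subsection{Completions are cellwise surjective}\label{sec:completion}

The next proposition is close to the results of \cite{Tuominen} and to the description of Segal objects as flagged higher categories in \cite{AF}. We derive the form that we need from Theorem~\ref{known}.

\begin{prop}\label{prop:II}
Statement (II) holds for finite $n$.
\end{prop}

\begin{proof}
We work in the $\infty$-category of presheaves. By Theorem~\ref{known}~(iv), we may take $\cA=\Delta^n$. Completions are unique up to equivalence, and cellwise surjective maps lie in $\cW$ by Proposition~\ref{prop:I} and Corollary~\ref{cor:local}. So it suffices to find one cellwise surjective map from a given Segal object $X$ to a complete object. Observe that a map $f\colon X\to Y$ is cellwise surjective exactly when it is surjective on components of objects and induces cellwise surjective maps from the fibers of $X_1\to X_0^2$ to those of $Y_1\to Y_0^2$.

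For $n=1$, Theorem~\ref{known}~(iii) provides the desired map. For $n\geq2$, let $X'_m$ be the completion of $X_m$, functorially in $[m]$. Constant objects are complete, so $X'_0\simeq X_0$. By induction, $X_1\to X'_1$ is cellwise surjective. By Lemma~\ref{lem:stable}, so is the map
\[X_m\simeq X_1\times_{X_0}\dots\times_{X_0}X_1\to X'_1\times_{X_0}\dots\times_{X_0}X'_1.\]
Its target is complete, so this map is a completion of $X_m$. This shows that $X'$ is a Segal object. The map $X\to X'$ is cellwise surjective by the observation and Lemma~\ref{lem:stable}~(ii). Theorem~\ref{known}~(iii) now gives a cellwise surjective map from $X'$ to a complete object, and we take the composite.
\end{proof}

\subsection{Passage to infinite dimension}\label{sec:infinite}

For $r<\omega$, the inclusion $\Theta_r\to\Theta_\omega$ has a left adjoint $t_r$, which collapses the cells of dimension greater than $r$. The functor $t_r^*\colon\cP(\Theta_r)\to\cP(\Theta_\omega)$ is the left Kan extension along the inclusion; it adds only identity cells above dimension $r$. It preserves monomorphisms, levelwise weak equivalences, and the maps defining the Rezk localization, so it preserves the weak equivalences of the Rezk model structures. Up to injective fibrant replacement, it also preserves Segal objects and Rezk complete objects. Indeed, $t_r$ preserves globular sums, and the Segal spaces $X[b]_\bullet$ added in dimensions $k\geq r$ are constant.

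\begin{lemma}\label{lem:ind}
For a Segal object $X\in\cP(\Theta_\omega)$, the fibrant replacement $X\to LX$ in $\cP(\Theta_\omega)_\Rezk$ is cellwise surjective.
\end{lemma}

\begin{proof}
We again work in the $\infty$-category of presheaves. We have $X\simeq\colim_rX^{(r)}$, where $X^{(r)}=t_r^*(X|_{\Theta_r})$. The Segal and Rezk completeness conditions are stable under filtered colimits, so $LX\simeq\colim_rLX^{(r)}$. By the preceding discussion, $X^{(r)}\to LX^{(r)}$ is the image under $t_r^*$ of a completion. By Proposition~\ref{prop:II}, its map \eqref{matching} is surjective on $\pi_0$ for $k\leq r$. For fixed $k$, this property passes to the filtered colimit.
\end{proof}

\begin{prop}
Statements (I) and (II) hold for $\cA=\Theta_\omega$.
\end{prop}

\begin{proof}
If $f$ is cellwise surjective, then so is $Lf$, by Lemmas~\ref{lem:ind} and~\ref{lem:stable}~(iv). Hence $f\in\cW$ by Theorem~\ref{ORW}~(i), and (I) follows from Corollary~\ref{cor:local}. A completion of $X$ factors up to homotopy as $X\to LX\to\widehat X$. The first map is cellwise surjective by Lemma~\ref{lem:ind}, and the second by Theorem~\ref{ORW}~(ii) and Lemma~\ref{lem:paths}~(i). This gives (II).
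\end{proof}

\subsection{Fibrant objects and weak equivalences}\label{sec:fibrant}

From now on, $\cA$ is arbitrary. We use Smith's theorem \cite[Theorem 1.7]{Beke} in the following form. In a locally presentable category, let $\cI$ be a set of maps, and let $\cW$ be an accessible and accessibly embedded class of maps that is closed under retracts and satisfies $2$-out-of-$3$. Suppose that $\cI$-fibrations lie in $\cW$, and that the $\cI$-cofibrations in $\cW$ are closed under pushouts and transfinite composites. Then $\cI$ and $\cW$ are the generating cofibrations and the weak equivalences of a combinatorial model structure.

\begin{prop}
The model structure $\cP(\cA)_\Cat$ exists, and its fibrant objects are the Segal objects. Every fibration of $\cP(\cA)_\CSS$ is a fibration of $\cP(\cA)_\Cat$, and every fibration of $\cP(\cA)_\Cat$ is a fibration of $\cP(\cA)_\Seg$.
\end{prop}

\begin{proof}
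The class $\cW$ satisfies the first set of hypotheses because $\cP(\cA)_\CSS$ is combinatorial \cite[Corollary A.2.6.6]{HTT}. It contains the $\cI$-fibrations by (I). The $\cI$-cofibrations are monomorphisms, so those in $\cW$ are exactly those that are trivial cofibrations of $\cP(\cA)_\CSS$. This gives the remaining hypothesis, as well as the first assertion about fibrations. The second holds because $\cJ\subseteq\cI\cap\cW$. In particular, fibrant objects are Segal objects.

Conversely, let $X$ be a Segal object with completion $\widehat X$. By (II) and Lemma~\ref{lem:stable}~(i), $X$ is a retract of an object $X'$ that admits an $\cI$-fibration to $\widehat X$. Since $\widehat X$ is fibrant in $\cP(\cA)_\Cat$, so are $X'$ and $X$.
\end{proof}

\begin{notation}\label{not:square}
Given a map $f\colon X\to Y$ of Segal objects, choose a completion $r\colon Y\to\widehat Y$. Factor $rf$ as a completion $q\colon X\to\widehat X$ followed by a fibration $\widehat f\colon\widehat X\to\widehat Y$ of $\cP(\cA)_\CSS$. By (II), the maps $q$ and $r$ are cellwise surjective.
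\end{notation}

For $\Theta_n$ with $n$ finite, a characterization of the following kind is due to Tuominen \cite[Theorem 1.3]{Tuominen}.

\begin{prop}\label{prop:DK}
A map $f\colon X\to Y$ of Segal objects lies in $\cW$ if and only if it is a Dwyer--Kan equivalence.
\end{prop}

\begin{proof}
Let $u,u'\in X[b]$ be $k$-cells with $k<n$. Since $q$ is cellwise surjective, Lemma~\ref{lem:equiv} shows that $u\sim u'$ if and only if $qu\sim qu'$. By Lemma~\ref{lem:paths}, we obtain a bijection from the set of cells in $X[b]$ modulo $\sim$ to $\pi_0\widehat X[qb]$. For $k=n$, the map $X[b]\to\widehat X[qb]$ is a weak equivalence. The same holds for $r$.

Consequently, $f$ is a Dwyer--Kan equivalence exactly when $\widehat f$ satisfies the condition of cellwise surjectivity at all boundaries $qb$. By Lemma~\ref{lem:stable}~(iii), this means that $\widehat f$ is cellwise surjective. In that case $\widehat f\in\cW$, by Corollary~\ref{cor:local}. Conversely, if $\widehat f\in\cW$, then it is a levelwise weak equivalence, and so it is cellwise surjective. Finally, $f\in\cW$ if and only if $\widehat f\in\cW$.
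\end{proof}

\subsection{Fibrations between fibrant objects}\label{sec:fib}

For $1\leq k\leq n$, factor $\sigma\colon C_k\to C_{k-1}$ as an $\cI$-cofibration $C_k\to E_k$ followed by an $\cI$-fibration $E_k\to C_{k-1}$.

\begin{lemma}\label{lem:walking}
A $k$-cell $e$ of a Segal object $X$ is an equivalence if and only if it extends to $E_k$.
\end{lemma}

\begin{proof}
Let $q\colon X\to\widehat X$ be a completion. The map $\widehat X(C_{k-1})\to\widehat X(E_k)$ is a weak equivalence by (I). So if $e$ extends, then $qe$ lies in the component of an identity, and $e$ is an equivalence by Lemma~\ref{lem:equiv}.

Conversely, let $e$ be an equivalence. By completeness, $qe$ lies in the component of an identity. Identities extend to $E_k$, and $\widehat X(E_k)\to\widehat X(C_k)$ is a Kan fibration, so $qe$ extends too. Factor $q$ through $X'$ as in Lemma~\ref{lem:stable}~(i). The extension lifts along $X'\to\widehat X$ relative to $C_k$, and we compose the lift with the retraction $X'\to X$.
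\end{proof}

The next proposition completes the proof of Theorem~\ref{thm:MS}.

\begin{prop}
A map $f\colon X\to Y$ of Segal objects is a fibration in $\cP(\cA)_\Cat$ if and only if it is an isofibration.
\end{prop}

\begin{proof}
Suppose that $f$ is a fibration. Then it is an injective fibration. The source inclusion $C_{k-1}\to\partial C_k\to C_k\to E_k$ is an $\cI$-cofibration by Lemma~\ref{lem:Ifib}. It lies in $\cW$, being a section of $E_k\to C_{k-1}$. So $f$ lifts against it, and Lemma~\ref{lem:walking} shows that $f$ is an isofibration.

Now suppose that $f$ is an isofibration. With Notation~\ref{not:square}, put $P=Y\times_{\widehat Y}\widehat X$. The projection $P\to Y$ is a fibration of $\cP(\cA)_\Cat$, so $P$ is a Segal object. It suffices to show that $g=(f,q)\colon X\to P$ is cellwise surjective. Indeed, Lemma~\ref{lem:stable}~(i) then factors $f$ as an injective trivial cofibration followed by a fibration $X'\to P\to Y$, and the injective fibration $f$ is a retract of the latter.

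For $b\colon\partial C_k\to X$, we have
\[P[gb]=Y[fb]\times_{\widehat Y[rfb]}\widehat X[qb],\]
and $\widehat X[qb]\to\widehat Y[rfb]$ is a Kan fibration. If $k=n$, then $X[b]\to\widehat X[qb]$ and $Y[fb]\to\widehat Y[rfb]$ are weak equivalences. Hence so is $X[b]\to P[gb]$.

Let $k<n$, and let $(v,w)$ be a vertex of $P[gb]$. Choose $u\in X[b]$ and a path $\alpha$ from $qu$ to $w$. By Lemma~\ref{lem:paths}, the path $\widehat f\alpha$ determines a component of equivalences $rfu\to rv$. As $r$ is cellwise surjective, this component contains the image of a cell $e\colon fu\to v$, which is an equivalence by Lemma~\ref{lem:equiv}. Lift $e$ to an equivalence $\widetilde e\colon u\to u'$ of $X$, so that $fu'=v$. The cell $q\widetilde e$ determines a path $\beta$ from $qu$ to $qu'$. By naturality, $\widehat f\beta$ and $\widehat f\alpha$ are homotopic relative to their endpoints. Following $\beta$ backwards and then $\alpha$, we get a path from $qu'$ to $w$ over a null-homotopic loop. Thus $qu'$ and $w$ lie in the same component of the fiber of $\widehat X[qb]\to\widehat Y[rfb]$ over $rv$. It follows that $gu'=(v,qu')$ lies in the component of $(v,w)$.
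\end{proof}

\section{Comparison with models of higher categories}

In Section~\ref{sec:QE}, we identify the homotopy theory presented by $\cP(\cA)_\Cat$. In Section~\ref{sec:other}, we show that the other theories of $(\infty,\infty)$-categories from the introduction cannot be presented in this way.

\subsection{Quillen equivalence with complete Segal objects}\label{sec:QE}

\begin{theorem}\label{thm:QE}
The identity $\cP(\cA)_\Cat\to\cP(\cA)_\CSS$ is a left Quillen equivalence.
\end{theorem}

\begin{proof}
Every $\cI$-cofibration is a monomorphism, and both structures have weak equivalences $\cW$.
\end{proof}

\begin{prop}\label{prop:n1}
The model structure $\cP(\Delta)_\Cat$ is the categorical model structure of \cite{MN}.
\end{prop}

\begin{proof}
The fibrant objects agree, so it suffices to compare trivial fibrations. By \cite[\S3.1]{MN}, theirs are the maps $X\to Y$ such that $X_0\to Y_0$ is a Kan fibration that is surjective on vertices, and such that the relative matching maps in degrees $m\geq1$ are trivial fibrations. These maps lift against $\cK$. They lift against $\cJ$ too, because a map in $\cJ$ is a monomorphism and a weak equivalence in degree $0$, and so is one of their cofibrations.

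Conversely, an $\cI$-fibration $X\to Y$ satisfies these conditions in degrees $0$ and $1$. For $m\geq2$, the composite of the Kan fibrations
\[X_m\to Y_m\times_{Y(\partial F[m])}X(\partial F[m])\to Y_m\times_{Y(\Sp[m])}X(\Sp[m])\]
is trivial. The second map is trivial by induction, as $\partial F[m]$ is obtained from $\Sp[m]$ by attaching simplices of dimensions $1,\dots,m-1$. Hence so is the first.
\end{proof}

\subsection{Other theories of \texorpdfstring{$(\infty,\infty)$}{(infinity,infinity)}-categories}\label{sec:other}

For a reflective subcategory $\cD\subseteq\Cat^R$, call a map of Segal objects a \emph{$\cD$-equivalence} if its Rezk completion is inverted by the reflection onto $\cD$.

\begin{theorem}\label{thm:omega}
Let $\Cat^L\subseteq\cD\subseteq\Cat^R$ be a reflective subcategory. Suppose that $\cP(\Theta_\omega)$ has a model structure $\cM$ whose fibrant objects are the Segal objects and whose weak equivalences between them are the $\cD$-equivalences. Then $\Cat^\coind\subseteq\cD\subsetneq\Cat^R$.
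\end{theorem}

\begin{proof}
We first show that $\partial C_k\to C_k$ is a cofibration of $\cM$. Factor it in $\cM$ as a cofibration $b\colon\partial C_k\to B$ followed by a trivial fibration $B\to C_k$. The latter is a $\cD$-equivalence of Segal objects. By Theorem~\ref{ORW}~(iii) and Lemma~\ref{lem:ind}, the space $B[b]$ has a vertex. This vertex is a section of $B\to C_k$ under $\partial C_k$, so $\partial C_k\to C_k$ is a retract of $b$.

Let $X$ be complete, and let $q\colon X\to X'$ be its reflection onto $\cD$. Fix $b\colon\partial C_k\to X$ and $v\in X'[qb]$. In the model category of objects of $\cM$ under $\partial C_k$, the object $C_k$ is cofibrant and $q$ is a weak equivalence of fibrant objects. So there is $u\in X[b]$ such that $qu$ is homotopic to $v$. We may take the homotopy to be defined on a cylinder $Z$ for which $Z\to C_k$ is a trivial fibration, and hence a $\cD$-equivalence. Then $X'(C_k)\to X'(Z)$ is a weak equivalence. Both sides are Kan fibrations over $X'(\partial C_k)$, as $\partial C_k\to Z$ is a monomorphism, so we get a weak equivalence on the fibers over $qb$. The two ends of the cylinder give retractions of it, which must agree on $\pi_0$. Thus $qu$ and $v$ lie in the same component of $X'[qb]$.

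This shows that $q$ is cellwise surjective, so $q\in\cW$. Since $X$ is complete, $q$ has a retraction up to homotopy. As $\cD$ is closed under retracts, $X\in\cD$.

It remains to exclude $\cD=\Cat^R$. In any model category, weak equivalences between fibrant objects are closed under arbitrary products, by Ken Brown's lemma. We show that the weak equivalences of $\cP(\Theta_\omega)_\Rezk$ between Segal objects are not.

Consider the chain complex with $\mathbb Z$ in degree $0$ and $\mathbb Z^2$ in each positive degree, with differential $\partial(s,t)=s-t$ on degree $1$ and $\partial(s,t)=(s-t,s-t)$ on higher degrees. As in \cite{Steiner}, it defines a strict $\omega$-category $G$. Its $j$-cells are the sequences $(x_0^-,x_0^+,\dots,x_{j-1}^-,x_{j-1}^+,x_j)$ in which each entry of degree $i\geq1$ lies in $\mathbb N^2$ and has boundary $x_{i-1}^+-x_{i-1}^-$. Composition adds the top entries, so the only strictly invertible cells of $G$ are the identities. On the other hand, every cycle is the boundary of an element of $\mathbb N^2$, so any two parallel cells of $G$ are joined by a cell.

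Let $G_k$ be the strict $(k+1)$-category that agrees with $G$ up to dimension $k$ and has exactly one $(k+1)$-cell between any two parallel $k$-cells. The map $NG_k\to *$ is cellwise surjective in $\cP(\Theta_{k+1})$. By Corollary~\ref{cor:local} and an application of $t_{k+1}^*$, the map $NG_k\to *$ is a weak equivalence in $\cP(\Theta_\omega)_\Rezk$. Now consider the strict $\omega$-category
\[H=\colim_m\prod_{k\geq m}G_k,\]
where the colimit is taken along the projections. A strictly invertible $j$-cell of $H$ comes from one at a stage $m\geq j$, so it is an identity. Hence $NH$ is Rezk complete. If $\prod_kNG_k\to *$ were a weak equivalence, every map from $\prod_kNG_k$ to the presheaf of sets $NH$ would be constant. But the canonical map separates the objects $(0,0,\dots)$ and $(1,1,\dots)$.
\end{proof}

Among the four theories of the introduction, this leaves only $\Cat^\coind$. We do not know whether some $\cD$ strictly between $\Cat^\coind$ and $\Cat^R$ can occur.

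\section{Properties of the model structure}

We now turn to the two properties established for $n=1$ in \cite[\S5]{MN}. Left properness persists (Section~\ref{sec:proper}), while cartesian closedness cannot (Section~\ref{sec:cart}).

\subsection{Left properness}\label{sec:proper}

\begin{prop}\label{prop:proper}
The model structure $\cP(\cA)_\Cat$ is left proper.
\end{prop}

\begin{proof}
Its cofibrations are monomorphisms, and $\cW$ is stable under pushout along monomorphisms because $\cP(\cA)_\CSS$ is left proper.
\end{proof}

\subsection{Failure of cartesian closedness}\label{sec:cart}

Lack observed that the commutative square is not cofibrant as a strict $2$-category \cite[\S7]{Lack}. The same example obstructs every choice of cofibrations here.

\begin{theorem}\label{thm:cart}
Let $n\geq2$. In any model structure on $\cP(\cA)$ whose fibrant objects are the Segal objects and whose weak equivalences between them are the Dwyer--Kan equivalences, there is a cofibrant object $A$ such that $A\times A$ is not cofibrant.
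\end{theorem}

\begin{proof}
Choose a trivial fibration $p\colon A\to C_1$ with $A$ cofibrant. It is a Dwyer--Kan equivalence, and the only equivalences of $C_1=N[1]$ are identities. We can therefore lift the two objects of $C_1$, and then the arrow between them. This gives a section $s$ of $p$. Put $Q=[1]\times[1]$. Then $s\times s\colon NQ\to A\times A$ is a section of the trivial fibration $p\times p$, and so a weak equivalence.

Let $T$ be the strict $2$-category obtained from the free category on the four edges of $Q$ by adding an invertible $2$-cell between the two paths of length two. The map $NT\to NQ$ is a Dwyer--Kan equivalence. If $A\times A$ were cofibrant, then $p\times p$ would lift up to homotopy to a weak equivalence $A\times A\to NT$. Composing with $s\times s$, we would obtain a Dwyer--Kan equivalence $NQ\to NT$.

Such a map restricts to a functor from $Q$ to the underlying category of $T$. Distinct objects of $T$ are not equivalent, so this functor is bijective on objects, where it is given by an automorphism of the poset $Q$. It therefore sends the two factorizations of the diagonal of $Q$ to the two paths of length two in $T$. These paths are distinct, which is a contradiction.
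\end{proof}

\section{Applications}

We end by extending the two applications of \cite[\S6]{MN} to all dimensions. Section~\ref{sec:nerve} treats nerves, and Section~\ref{sec:limits} treats homotopy limits.

\subsection{Nerves of strict \texorpdfstring{$n$}{n}-categories}\label{sec:nerve}

We endow $n\Cat$ with the folk model structure of \cite{LMW}. Its trivial fibrations are the functors that are surjective on cells with prescribed boundary, and bijective on them in dimension $n$. Its weak equivalences are defined in the same way, with surjectivity below dimension $n$ required only up to a reversible cell. Its fibrations are the functors that lift reversible cells with prescribed source \cite[\S6]{FHM}. The reversible cells of a strict $n$-category are the equivalences of its nerve, since one may use separate left and right inverses \cite[\S1]{HLOR}.

\begin{prop}\label{prop:nerve}
The nerve $N\colon n\Cat\to\cP(\cA)_\Cat$ is right Quillen. It preserves and reflects weak equivalences.
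\end{prop}

\begin{proof}
The nerve of any functor $f$ is an injective fibration of Segal objects. If $f$ is a fibration, then $Nf$ is an isofibration, and so a fibration by Theorem~\ref{thm:MS}. If $f$ is a trivial fibration, then $Nf$ is cellwise surjective, and so a trivial fibration by Lemma~\ref{lem:Ifib}. Finally, $f$ is a weak equivalence exactly when $Nf$ is a Dwyer--Kan equivalence.
\end{proof}

\subsection{Homotopy limits}\label{sec:limits}

\begin{prop}\label{prop:pullback}
Homotopy limits in $\cP(\cA)_\Cat$ and in $\cP(\cA)_\CSS$ agree. In particular, the following strict limits are homotopy limits in $\cP(\cA)_\CSS$: products of Segal objects, pullbacks of isofibrations along maps of Segal objects, and limits of towers of isofibrations.
\end{prop}

\begin{proof}
The homotopy limit is right adjoint to the constant diagram functor on homotopy categories, so it depends only on $\cW$. By Theorem~\ref{thm:MS}, the listed diagrams consist of fibrant objects of $\cP(\cA)_\Cat$, and the indicated maps are fibrations. Their limits are therefore homotopy limits.
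\end{proof}

\begin{thebibliography}{HLOR24}

\bibitem[AF18]{AF}
D.~Ayala and J.~Francis. Flagged higher categories. In \emph{Topology and quantum theory in interaction}, Contemp. Math. 718, pages 137--173. Amer. Math. Soc., 2018.

\bibitem[Bar05]{Barwick}
C.~Barwick. \emph{$(\infty,n)$-Cat as a closed model category}. PhD thesis, University of Pennsylvania, 2005.

\bibitem[Bek00]{Beke}
T.~Beke. Sheafifiable homotopy model categories. \emph{Math. Proc. Cambridge Philos. Soc.}, 129:447--475, 2000.

\bibitem[Ber22]{Bergner}
J.~E. Bergner. Discreteness and completeness for $\Theta_n$-models of $(\infty,n)$-categories. arXiv:2209.08156, 2022.

\bibitem[BR13]{BRReedy}
J.~E. Bergner and C.~Rezk. Reedy categories and the $\Theta$-construction. \emph{Math. Z.}, 274:499--514, 2013.

\bibitem[BR20]{BR}
J.~E. Bergner and C.~Rezk. Comparison of models for $(\infty,n)$-categories, II. \emph{J. Topol.}, 13:1554--1581, 2020.

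\bibitem[CG26]{CG}
J.~Candeias and J.~J. Guti\'errez. A new model structure on dendroidal spaces for the theory of $\infty$-operads. arXiv:2601.09505, 2026.

\bibitem[CS19]{CS}
D.~Calaque and C.~Scheimbauer. A note on the $(\infty,n)$-category of cobordisms. \emph{Algebr. Geom. Topol.}, 19:533--655, 2019.

\bibitem[FHM25]{FHM}
S.~Fujii, K.~Hoshino, and Y.~Maehara. $\omega$-equifibrations between strict and weak $\omega$-categories. arXiv:2511.09849, 2025.

\bibitem[Hau17]{HauMorita}
R.~Haugseng. The higher Morita category of $\mathbb E_n$-algebras. \emph{Geom. Topol.}, 21:1631--1730, 2017.

\bibitem[Hau18a]{HauSpans}
R.~Haugseng. Iterated spans and classical topological field theories. \emph{Math. Z.}, 289:1427--1488, 2018.

\bibitem[Hau18b]{HauTheta}
R.~Haugseng. On the equivalence between $\Theta_n$-spaces and iterated Segal spaces. \emph{Proc. Amer. Math. Soc.}, 146:1401--1415, 2018.

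\bibitem[Hir03]{Hirschhorn}
P.~S. Hirschhorn. \emph{Model categories and their localizations}. Math. Surveys Monogr. 99. Amer. Math. Soc., 2003.

\bibitem[HLOR24]{HLOR}
A.~Hadzihasanovic, F.~Loubaton, V.~Ozornova, and M.~Rovelli. A model for the coherent walking $\omega$-equivalence. arXiv:2404.14509, 2024.

\bibitem[JFS17]{JFS}
T.~Johnson-Freyd and C.~Scheimbauer. (Op)lax natural transformations, twisted quantum field theories, and ``even higher'' Morita categories. \emph{Adv. Math.}, 307:147--223, 2017.

\bibitem[Lac02]{Lack}
S.~Lack. A Quillen model structure for 2-categories. \emph{K-Theory}, 26:171--205, 2002.

\bibitem[LMW10]{LMW}
Y.~Lafont, F.~M\'etayer, and K.~Worytkiewicz. A folk model structure on omega-cat. \emph{Adv. Math.}, 224:1183--1231, 2010.

\bibitem[Lur09a]{HTT}
J.~Lurie. \emph{Higher topos theory}. Ann. of Math. Stud. 170. Princeton University Press, 2009.

\bibitem[Lur09b]{LurieGood}
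J.~Lurie. $(\infty,2)$-categories and the Goodwillie calculus I. arXiv:0905.0462, 2009.

\bibitem[MN24]{MN}
L.~Moser and J.~Nuiten. Modeling $(\infty,1)$-categories with Segal spaces. arXiv:2412.10359, 2024.

\bibitem[ORW26]{ORW}
V.~Ozornova, M.~Rovelli, and T.~Walde. Cores and localizations of $(\infty,\infty)$-categories. arXiv:2603.11005, 2026.

\bibitem[Rez01]{Rezk}
C.~Rezk. A model for the homotopy theory of homotopy theory. \emph{Trans. Amer. Math. Soc.}, 353:973--1007, 2001.

\bibitem[Rez10]{RezkTheta}
C.~Rezk. A cartesian presentation of weak $n$-categories. \emph{Geom. Topol.}, 14:521--571, 2010.

\bibitem[Ste04]{Steiner}
R.~Steiner. Omega-categories and chain complexes. \emph{Homology Homotopy Appl.}, 6:175--200, 2004.

\bibitem[Tuo25]{Tuominen}
M.~Tuominen. Completions and DK-equivalences of $\Theta_n$-spaces. arXiv:2503.01687, 2025.

\end{thebibliography}

\end{document}
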